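\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\O{{\mathcal O}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\B{{\mathbf B}}
\def\e{\varepsilon}
\def\ol{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Positivity of anti-canonical divisors]{Positivity of anti-canonical divisors and\\ log discrepancies of fibers}
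\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a generically smooth morphism of projective varieties in positive characteristic, we bound the asymptotic order of vanishing of the anti-canonical divisor of the target at every valuation. The bound is formed from the asymptotic orders of vanishing on the source and the log discrepancies of the fiber. It requires neither nefness nor mild singularities, and we construct linear systems which attain it asymptotically. In particular, Ejiri's weak positivity theorem holds over every point whose fiber has one log canonical component, with no condition on the Cartier index.
\end{abstract}
\maketitle

\section{Introduction}
Consider a surjective morphism $f:X\to Y$ of smooth projective varieties over an algebraically closed field $k$. When $f$ is smooth, ampleness and nefness pass from $-K_X$ to $-K_Y$, by the work of Koll\'ar, Miyaoka and Mori \cite{KMM92,Miy93}. In characteristic zero, singular fibers are also well understood. Chen and Zhang \cite{CZ13} showed that the nefness of $-K_X$ forces $-K_Y$ to be pseudo-effective, and it is enough that the non-nef locus of $-K_X$ does not dominate $Y$ (see \cite{Cha20}). The effect of bad fibers is measured by the canonical bundle formula \cite{Kaw98,Amb04,Fil20} or by fiberwise integrals \cite{Ber98,BP08}. These results rest on Hodge theory or on $L^2$ methods.

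In characteristic $p>0$, Ejiri \cite[Theorem 1.1]{Eji19} proved the following. Let $\Delta\ge0$ have index prime to $p$, and let $-(K_X+\Delta+f^*D)$ be nef. Then $-(K_Y+D)$ is weakly positive over the open set of points whose geometric fibers are $F$-pure pairs of the expected dimension. Ejiri and Gongyo \cite{EG19} and Benozzo \cite{Ben22} extended the generic form of this theorem, still for $F$-pure general fibers. For log canonical fibers, Witaszek \cite{Wit21} obtained a canonical bundle formula in relative dimension one. Benozzo \cite{Ben23} obtained one over a curve, assuming the minimal model program, inversion of adjunction and log resolutions.

In this paper we replace the hypotheses of Ejiri's theorem by an inequality, which also applies at the bad fibers. From now on $k$ has characteristic $p>0$. Let $f:X\to Y$ be a surjective morphism from a normal projective variety to a smooth projective variety. Let $\Delta\ge0$ be a $\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier, let $D$ be a $\Q$-divisor on $Y$, and put
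$$L:=-(K_Y+D),\qquad N:=-(K_X+\Delta+f^*D).$$

A \emph{valued point} $\xi$ of $Y$ is a point with values in a complete algebraically closed valued field $\K$. Each point $y\in Y$ gives one, and so does each prime divisor $E$ over $Y$. We write $\sigma_\xi(L)$ for the asymptotic order of vanishing of $L$ at $\xi$. An irreducible component $Z$ of the fiber $X_\xi$ is \emph{good} if its generic point lies in the smooth locus of $f$ and outside $\Supp\Delta$. We then set
$$\delta(Z):=\sup_w\big(\sigma_w(N)-\ld(w)\big),$$
where $w$ runs over the divisorial valuations of $\K(Z)$ over $\K$, and $\ld(w)$ is the relative log discrepancy (Definition \ref{defn:delta}). Our main result is the following.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
For every valued point $\xi$ of $Y$ and every good component $Z$ of $X_\xi$,
$$\sigma_\xi(L)\le\delta(Z).$$
\end{thm}

For a good component $Z$ of a geometric fiber $X_{\ol y}$, the pullback of $K_{X/Y}+\Delta$ to the normalization $Z^\nu$ has the form $K_{Z^\nu}+\Delta_Z$. Applying Theorem \ref{thm:A} to the points of $Y$, we can compare the restricted and augmented base loci.

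\begin{thm}[Corollary \ref{cor:wp}]\label{thm:B}
Let $S$ be the set of points $y\in Y$ such that $X_{\ol y}$ has at least one good component $Z$ with $(Z^\nu,\Delta_Z)$ log canonical. Then
$$S\cap\B_-(L)\subseteq f(\B_-(N))\quad\text{and}\quad S\cap\B_+(L)\subseteq f(\B_+(N)).$$
In particular, if $N$ is nef, then $L$ is weakly positive over $S$.
\end{thm}

This contains \cite[Theorem 1.1]{Eji19} (Remark \ref{rem:ejiri}). The index may be divisible by $p$, and the other components of the fiber may be non-reduced or of larger dimension. The statement does not follow by restriction to curves in $Y$, since $\B_-(L)$ can be larger than the union of the $L$-negative curves \cite[\S6]{BDPP13}.

Now suppose that the geometric generic fiber $X_{\ol\eta}$ is integral. For a prime divisor $E$ over $Y$, we write $\delta(E)$ for the invariant of the corresponding fiber. When $N$ is nef, it is a discriminant of $(X,\Delta)$ along $E$, computed after ramified base changes (Proposition \ref{prop:disc}). The next theorem says that the bound of Theorem \ref{thm:A} is realized by linear systems, at all $E$ at once.

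\begin{thm}[Theorem \ref{thm:exact}]\label{thm:C}
Assume that $X_{\ol\eta}$ is integral and log canonical with respect to $N$ in the sense of Definition \ref{defn:lc}; the latter holds if $N$ is nef and $\eta\in S$. Let $H$ be an ample and free divisor on $Y$. Then for every $m>0$ with $mL$ integral, there is a linear system $V_m\subseteq|mL+K_Y+(\dim Y+1)H|$ such that
$$m\delta(E)-\ld_Y(E)\le\ord_E(V_m)\le m\delta(E)<\infty$$
for every prime divisor $E$ over $Y$.
\end{thm}

Thus the b-divisor $\ol L-\sum_E\delta(E)E$ is a coefficientwise limit of nef $\Q$-Cartier b-divisors, namely of the moving parts of $\frac1mV_m$. This is a canonical bundle formula in all dimensions, in which $N$ need not be nef. It is a non-archimedean counterpart of Berndtsson's complex Pr\'ekopa theorem \cite{Ber98}. Equality can hold in Theorem \ref{thm:A} with a positive value, even when $X$ is smooth, $-K_X$ is nef and $\Delta=D=0$ (Example \ref{eg:toric}).

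The proofs use no resolution of singularities. As in \cite{Eji19}, we produce sections with the trace of the relative Frobenius morphism. This map is not surjective in our setting. We show that if it does not produce enough sections, then it is bounded for some filtration on a cone over the fiber. A maximum principle turns the filtration into a valuation. We approximate this valuation by a divisorial one, which contradicts the definition of $\delta(Z)$.

\subsection{Notation}
We write $q=p^e$ with $e>0$. An additive map $T$ is \emph{$q^{-1}$-linear} if $T(x^qy)=xT(y)$. The log discrepancy of a prime divisor $E$ over $Y$ is denoted by $\ld_Y(E)$. For a $\Q$-Cartier divisor $M$, let $|M|_\Q$ be the set of effective $\Q$-divisors which are $\Q$-linearly equivalent to $M$, and let $\B(M)$ be the intersection of their supports. For $H$ ample and $\e$ running over $\Q_{>0}$, put $\B_-(M):=\bigcup_\e\B(M+\e H)$ and $\B_+(M):=\bigcap_\e\B(M-\e H)$. References to \cite{Eji19} use the numbering of its arXiv version.

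\section{Trace maps and valuations}
In this section, $\K$ is an algebraically closed field of characteristic $p$, complete for a non-trivial real valuation $v$. Its valuation ring is $(\K^\circ,\mathfrak m)$. Let $F$ be a finitely generated extension of $\K$ of transcendence degree $n$. Valuations of $F$ are real and extend $v$.

For $0\ne\omega\in\bigwedge^n\Omega_{F/\K}$, put $T_\omega(u):=\mathrm{Tr}(u\omega)/\omega$, where $\mathrm{Tr}$ is the Cartier operator. Every $p^{-1}$-linear map $F\to F$ has the form $u\mapsto T_\omega(gu)$. Let $x=(x_1,\dots,x_n)$ be a separating transcendence basis, and put $dx:=dx_1\wedge\dots\wedge dx_n$ and $d\log x:=dx/(x_1\cdots x_n)$. If $u=\sum_Iu_I^px^I$ with $I\in\{0,\dots,p-1\}^n$, then
$$T_{dx}(u)=u_{(p-1,\dots,p-1)}\quad\text{and}\quad T_{d\log x}(u)=u_{(0,\dots,0)}.$$

\begin{defn}
For a valuation $w$ of $F$, put
$$\alpha_w(\omega):=\frac1{p-1}\sup\{w(u)\mid T_\omega(u)=1\}\in\R\cup\{\infty\}.$$
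We call $w$ \emph{divisorial} if its residue field has transcendence degree $n$ over $\K^\circ/\mathfrak m$. The residue field is then finitely generated. Lifts $x_1,\dots,x_n$ of a separating transcendence basis of it are said to be \emph{adapted} to $w$.
\end{defn}

The invariant $\alpha_w$ is the log discrepancy of Canton \cite{Can17}, who attributes the underlying formula to Cascini, Musta\c t\u a and Schwede. It is closely related to Temkin's K\"ahler seminorm \cite{Tem16}.

\begin{lem}\label{lem:alpha}
\begin{itemize}
\item[$(1)$] $\alpha_w(g\omega)=\alpha_w(\omega)+w(g)$ for $g\in F^\times$.
\item[$(2)$] For each $q=p^e$, the number $\alpha_w(\omega)$ is the least $\alpha$ such that $q\,w(T_\omega^eu)\ge w(u)-(q-1)\alpha$ for all $u\in F^\times$.
\item[$(3)$] $\alpha_w(d\log x)\ge0$, with equality if $w$ is divisorial and $x$ is adapted to $w$.
\end{itemize}
\end{lem}
\begin{proof}
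(1) follows from $T_{g\omega}(u)=T_\omega(g^{1-p}u)$. For (2), write $T=T_\omega$. If $Tu\ne0$, then $T(u/(Tu)^p)=1$. This gives the inequality for $e=1$, and iteration gives it for all $e$. It is optimal, since $Tu=1$ implies $T^e(u^{(q-1)/(p-1)})=1$.

For (3), note that $T_{d\log x}(1)=1$. If $x$ is adapted to $w$, then the residues of the $x^I$ are linearly independent over the $p$-th powers, so $w(\sum u_I^px^I)=p\min w(u_I)$. Hence $x$ is a $p$-basis of $F$ and equality holds.
\end{proof}

An \emph{order function} on a ring $R$ of characteristic $p$ is a map $\chi:R\to\R\cup\{\infty\}$ with $\chi(0)=\infty$, $\chi(1)=0$,
$$\chi(x+y)\ge\min\{\chi(x),\chi(y)\}\quad\text{and}\quad\chi(xy)\ge\chi(x)+\chi(y).$$
It is \emph{homogeneous} if $\chi(x^j)=j\chi(x)$ for all $j>0$. It is a \emph{semivaluation} if $\chi(xy)=\chi(x)+\chi(y)$ always holds.

The next lemma is our maximum principle. The two limits in its proof are the classical smoothing procedures of \cite[\S1.3.2]{BGR84}. The treatment of the first is modeled on the conductor argument which extends a Frobenius splitting to the normalization (see \cite[\S1.2]{BK05}).

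\begin{lem}\label{lem:max}
Fix a set of triples $(T,q,c)$, where $T:R\to R$ is $q^{-1}$-linear and $c\in\R$. Call an order function $\chi$ \emph{stable} if $q\chi(Tx)\ge\chi(x)+c$ for all these triples and all $x\in R$. Let $\chi$ be stable, and let $t\in R$ and $C\in\R$ satisfy $\chi(t^j)\le Cj$ for all $j>0$. Then there is a stable semivaluation $w\ge\chi$ with $w(t)\le C$.
\end{lem}
\begin{proof}
The limit $\hat\chi(x):=\lim_j\chi(x^j)/j$ defines a homogeneous order function with $\hat\chi\ge\chi$. We show that it is stable. Fix $(T,q,c)$, an element $x$ and a real number $\lambda<\hat\chi(x)$. Put
$$\mu(y):=\inf_{j\ge0}\big(\chi(x^jy)-j\lambda\big).$$
Then $\mu(1)>-\infty$ and $\mu\le\chi$. Also $\mu(y^q)\ge\mu(y)+(q-1)\chi(y)\ge q\mu(y)$. Hence
$$q\chi\big(x^jy\,T(x)\big)=q\chi\big(T(x^{qj+1}y^q)\big)\ge q\mu(y)+(qj+1)\lambda+c.$$
This says that $\mu(y\,T(x))\ge\mu(y)+(\lambda+c)/q$. By induction $\chi(T(x)^i)\ge\mu(1)+i(\lambda+c)/q$, so $q\hat\chi(Tx)\ge\lambda+c$. Thus $\hat\chi$ is stable.

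Next, let $\psi$ be a stable homogeneous order function, and let $\psi(g)<\infty$. Put
$$\psi_g(x):=\lim_j\big(\psi(g^jx)-j\psi(g)\big).$$
The sequence is non-decreasing, and $\psi_g\ge\psi$ is a homogeneous order function. It is stable because $g^jT(x)=T(g^{qj}x)$. It satisfies $\psi_g(gx)=\psi(g)+\psi_g(x)$.

Consider the set of stable homogeneous order functions $\psi\ge\chi$ with $\psi(tx)=\hat\chi(t)+\psi(x)$ for all $x$. It contains $\hat\chi_t$. It is closed under $\psi\mapsto\psi_g$ and under suprema of chains. By Zorn's lemma it has a maximal element $w$. Then $w_g=w$ whenever $w(g)<\infty$, so $w$ is a semivaluation. Finally $w(t)=\hat\chi(t)\le C$.
\end{proof}

Let $V\subseteq F$ be a finite-dimensional vector space over a subfield $F'$. A basis $(b_i)$ of $V$ is \emph{$\e$-orthogonal} for $w$ if $w(a_ib_i)\ge w(\sum_ja_jb_j)-\e$ for all $i$ and all $a_j\in F'$. Suppose that every linear form $\ell$ on $V$ is \emph{bounded}, that is, $w(\ell(u))\ge w(u)-C_\ell$ for a constant $C_\ell$. Then such bases exist for every $\e>0$. Indeed, take $\ell\ne0$, choose $b$ with $w(b)-w(\ell(b))$ close to its supremum, and apply induction to the kernel in $V=F'b\oplus\ker\ell$. Linear forms are bounded in the two cases we need:
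\begin{itemize}
\item $F'=\K$, by completeness \cite[\S2.3.3]{BGR84};
\item $F'=F^p$, $V=F$ and $\alpha_w(\omega)<\infty$, since every linear form is $u\mapsto T_\omega(gu)^p$.
\end{itemize}

Let $B\subseteq F$ be a $\K$-algebra with a fixed finite set of generators. We write $\deg u$ for the least degree of a polynomial in the generators which represents $u$, and put $B_{\le M}:=\{u\mid\deg u\le M\}$. Every monomial is a $p$-th power times one of finitely many monomials. So for any finite set of $p^{-1}$-linear maps $B\to B$, there is a constant $C$ such that each $e$-fold composite $\tau$ of them satisfies
\begin{equation}\label{eq:gauge}
\deg\tau(u)\le p^{-e}\deg u+C.
\end{equation}
This observation is due to Anderson \cite{And00}; see also \cite{Bli13}.

\begin{lem}\label{lem:comp}
Suppose that $B$ has fraction field $F$ and that $B=\bigoplus_iB^pb_i$. There is an $M_0>0$ with the following property. Let $M\ge M_0$ and $\e>0$, and let $(b_i)$ be $\e$-orthogonal for $w$ over $F^p$. If a semivaluation $w'$ of $B$ satisfies $w'\ge w-\e$ on $B_{\le M}$, then
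$$w'(u)\ge w(u)-3\e\Big(1+\frac{2p\deg u}M\Big)\quad\text{for all }u\in B.$$
\end{lem}
\begin{proof}
Write $u=\sum\tau_i(u)^pb_i$, take $C$ as in \eqref{eq:gauge} for the maps $\tau_i$, and take $M_0$ larger than $2C$ and all $\deg b_i$. Let $j\ge0$ be minimal with $p^j\ge2\deg u/M$. Expanding $j$ times, we write $u$ as a sum of terms
$$y=(\tau_{i_j}\cdots\tau_{i_1}u)^{p^j}\,b_{i_1}b_{i_2}^p\cdots b_{i_j}^{p^{j-1}},\qquad \tau_{i_j}\cdots\tau_{i_1}u\in B_{\le M}.$$
Orthogonality gives $w(y)\ge w(u)-p^j\e$, and the hypothesis on $w'$ gives $w'(y)\ge w(y)-2p^j\e$. Since $p^j\le1+2p\deg u/M$, the assertion follows.
\end{proof}

Canton \cite{Can17} compares $\alpha_w$ with divisorial log discrepancies by means of log resolutions. The following proposition serves that purpose here.

\begin{prop}\label{prop:approx}
Let $w$ be a valuation with $\alpha_w(\omega)<\infty$, and let $B$ be a finitely generated $\K$-algebra with fraction field $F$.
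\begin{itemize}
\item[$(1)$] If $B$ is free over $B^p$, then for each $\K$-point $z$ of $\Spec B$ there is a constant $C$ such that $v(u(z))\ge w(u)-C(1+\deg u)$ for all $u\in B$.
\item[$(2)$] For each $\e'>0$ there is a divisorial valuation $w'$ such that
$$\alpha_{w'}(\omega)\le\alpha_w(\omega)+\e'\quad\text{and}\quad w'(u)\ge w(u)-\e'(1+\deg u)\ \text{ for all }u\in B.$$
\end{itemize}
\end{prop}
\begin{proof}
(1) A basis of $B$ over $B^p$ is $\e$-orthogonal for large $\e$, because its coordinate functions are bounded. Evaluation at $z$ is bounded on $B_{\le M_0}$. So Lemma \ref{lem:comp} applies to $w'(u):=v(u(z))$ for large $\e$.

(2) Put $T:=T_\omega$ and fix $\e>0$. Choose an $\e$-orthogonal basis $(b_i)$ of $F$ over $F^p$. Adding generators to $B$ does not raise degrees. After adjoining the $b_i$ and $T(b_i)$ and inverting one element, we may therefore assume that $B=\bigoplus B^pb_i$ and $T(B)\subseteq B$. Take an integer $M\ge M_0$ such that $\deg T^eu\le p^{-e}\deg u+M/2$ for all $e$ and $u$.

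We first construct $w'$. Choose an $\e/2$-orthogonal $\K$-basis $(u_i)$ of $B_{\le M}$. As $v(\K^\times)$ is dense in $\R$, we can scale it so that $0\le w(u_i)\le\e/2$. Let $\Lambda$ be the $\K^\circ$-span of $1$ and the $u_i$, and put $\mathcal A:=\K^\circ[\Lambda]=\bigcup_j\Lambda^j$. Then $\K\cdot\mathcal A=B$. Since $w\ge0$ on $\mathcal A$, we have $\mathfrak m\mathcal A\ne\mathcal A$. A non-empty special fiber of an integral scheme, flat and of finite type over a valuation ring, has the dimension of the generic fiber \cite[Tag 00QK]{Sta}. So there are a prime $\mathfrak p\supseteq\mathfrak m\mathcal A$ and elements $z_1,\dots,z_n\in\mathcal A$ which are algebraically independent over $\K^\circ/\mathfrak m$ modulo $\mathfrak p$.

A valuation ring of $F$ dominating $\mathcal A_{\mathfrak p}$ induces the Gauss valuation on $\K(z)$, and $F/\K(z)$ is finite. It is therefore the ring of a divisorial valuation $w'$. We also have $F=B\cdot\K(z)=\K\cdot\mathcal A_{\mathfrak p}$. Since $w'(u_i)\ge0$, we get $w'\ge w-\e$ on $B_{\le M}$. By Lemma \ref{lem:comp},
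\begin{equation}\label{eq:near}
w'(u)\ge w(u)-3\e(1+2p\deg u/M)\qquad(u\in B).
\end{equation}

Next we bound $\alpha_{w'}(\omega)$. Each $\Lambda^j$ is a free $\K^\circ$-module of rank $\dim B_{\le jM}=O(j^n)$. Hence the graded ring $\bigoplus_j\Lambda^j/\mathfrak m\Lambda^j$ has dimension at most $n+1$. By Noether normalization and Nakayama's lemma, there are $g_0,\dots,g_n\in\Lambda$ and $j_0$ such that $\mathcal A=\sum_Jg^J\Lambda^{j_0}$, where $g^J$ runs over the monomials in the $g_i$. Thus for every $q=p^e$,
$$\mathcal A=\sum_Jg^{qJ}\Lambda^{(n+1)q+j_0}.$$
Let $q\ge2j_0$ and $u\in\Lambda^{(n+1)q+j_0}$. Then $w(u)\ge0$ and $\deg T^eu\le(n+2)M$. Lemma \ref{lem:alpha} (2) and \eqref{eq:near} give
$$w'(T^eu)\ge-(1-q^{-1})\alpha_w(\omega)-\e'',\qquad\e'':=3\e(1+2p(n+2)).$$
By $q^{-1}$-linearity this inequality holds for all $u\in\mathcal A$, and then for all $u\in\mathcal A_{\mathfrak p}$.

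Let $x$ be adapted to $w'$, and write $d\log x=\theta\omega$. Then $T\theta=\theta$ and $\alpha_{w'}(\omega)=-w'(\theta)$. Take $\lambda\in\K^\times$ with $\lambda\theta\in\mathcal A_{\mathfrak p}$. Since $T^e(\lambda\theta)=\lambda^{1/q}\theta$, letting $q\to\infty$ yields $\alpha_{w'}(\omega)\le\alpha_w(\omega)+\e''$. Together with \eqref{eq:near}, this proves (2) when $\e''\le\e'$.
\end{proof}

\section{Weak positivity and a valuative invariant}
In this section we define $\delta$ and describe it in the two main cases.

\begin{notation}\label{notation}
Let $f:X\to Y$ be a projective surjective morphism from a normal variety to a smooth quasi-projective variety over $k$. Let $\Delta$, $D$, $L$ and $N$ be as in the introduction, so that $N=f^*L-(K_{X/Y}+\Delta)$. Put $n:=\dim X-\dim Y$, and let $\eta$ be the generic point of $Y$. Fix ample Cartier divisors $A$ on $X$ and $H$ on $Y$.
\end{notation}

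\begin{defn}
A \emph{valued point} of $Y$ is a morphism $\xi:\Spec\K^\circ\to Y$, with $\K$ as in Section 2. Its fiber is $X_\xi:=X\times_Y\Spec\K$. For an effective $\Q$-divisor $G$, let $\xi(G)\in[0,\infty]$ be the value of a local equation of $G$. With $\inf\emptyset=\infty$, put
$$\sigma_\xi(L):=\lim_{\e\to+0}\ \inf\{\xi(G)\mid G\in|L+\e H|_\Q\}.$$
In the same way, using $A$, we define $w(\Gamma)$ and $\sigma_w(N)$ for a real valuation $w$ given with a morphism from the spectrum of its valuation ring to $X$.
\end{defn}

The infimum increases as $\e$ decreases, and the limit does not depend on the ample divisor. If the center of $w$ is not in $\B_-(N)$, then $\sigma_w(N)=0$.

A prime divisor $E$ over $Y$ gives a valued point $\xi_E$, for which $\K$ is a completed algebraic closure of $(k(Y),\ord_E)$. A point $y\in Y$ gives a valued point $\xi_y$, for which $\K$ is a completed algebraic closure of $k(y)(t)$ with the $t$-adic valuation. We have $\sigma_{\xi_y}(L)=0$ if $y\notin\B_-(L)$, and $\sigma_{\xi_y}(L)=\infty$ otherwise. Weak positivity of $L$ over a subset $S$, in the sense of \cite[\S3]{Eji19}, means exactly that $S\cap\B_-(L)=\emptyset$.

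\begin{defn}\label{defn:delta}
Let $Z$ be an irreducible component of $X_\xi$ or of a geometric fiber, with its reduced structure. It is \emph{good} if the image in $X$ of its generic point lies in the smooth locus of $f$ and outside $\Supp\Delta$.

Let $Z\subseteq X_\xi$ be good, and put $F:=\K(Z)$. Every valuation $w$ of $F$ has a center on $X$, because $f$ is proper. Choose $l>0$ with $l(K_X+\Delta)$ Cartier. For $0\ne\omega\in\bigwedge^n\Omega_{F/\K}$, write $\omega^{\otimes l}$ as $g$ times a generator of $\O_X(l(K_{X/Y}+\Delta))$ at that center, and put $w(\omega):=w(g)/l$. We define
$$\ld(w):=\alpha_w(\omega)-w(\omega)\quad\text{and}\quad\delta(Z):=\sup_{w\text{ divisorial}}\big(\sigma_w(N)-\ld(w)\big).$$
If $X_{\ol\eta}$ is integral, then $X_{\xi_E}$ is good, and we put $\delta(E):=\delta(X_{\xi_E})$.
\end{defn}

By Lemma \ref{lem:alpha}, $\ld(w)$ does not depend on $\omega$. It equals $-w(dx)$ if $w$ is divisorial and $x$ is adapted to $w$. Moreover, for every separating transcendence basis $x$,
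\begin{equation}\label{eq:dlog}
\ld(w)\ge-w(d\log x).
\end{equation}

\begin{defn}\label{defn:lc}
Let $Z$ be a good component of $X_{\ol y}$. A rational $n$-form on $Z$ is also a rational section of the pullback of $K_{X/Y}+\Delta$. This identifies the pullback to $Z^\nu$ with $K_{Z^\nu}+\Delta_Z$ for a unique $\Q$-divisor $\Delta_Z$. Let $\ld_Z(P)$ be the log discrepancy of $(Z^\nu,\Delta_Z)$ at a prime divisor $P$ over $Z$. We say that $Z$ is \emph{log canonical with respect to $N$} if its generic point does not map into $\B_-(N)$ and $\sigma_{\ord_P}(N)\le\ld_Z(P)$ for all $P$.
\end{defn}

\begin{lem}\label{lem:lc}
If $Z\subseteq X_{\ol y}$ is log canonical with respect to $N$, then the component $Z_\K$ of $X_{\xi_y}$ satisfies $\delta(Z_\K)\le0$.
\end{lem}
\begin{proof}
Let $F_0$ be the function field of $Z$, let $w$ be a divisorial valuation of $F=\K(Z_\K)$, and put $w_0:=w|_{F_0}$. The compositum $F_0\cdot\ol{k(y)(t)}$ is dense in $F$. On it, $w$ has value group $\Q$ and residual transcendence degree $n$ over $\ol{k(y)}$. This compositum has transcendence degree one over $F_0$. By Abhyankar's inequality, $w_0$ is trivial or has residual transcendence degree $n-1$.

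If $w_0$ is trivial, then $\sigma_w(N)=0$, and \eqref{eq:dlog} with $x_i\in F_0$ gives $\ld(w)\ge0$. Otherwise $w_0=c\ord_P$ for some $c>0$ and some prime divisor $P$ over $Z$ \cite[Lemma 2.45]{KM98}. Let $x_1$ be a uniformizer at $P$, and let $x_2,\dots,x_n$ lift a separating transcendence basis of its residue field. Then $d\log x$ has a simple pole along $P$. So \eqref{eq:dlog} gives $\ld(w)\ge c\ld_Z(P)\ge\sigma_w(N)$.
\end{proof}

The next proposition is not needed for the main theorem. It explains why we regard $\delta(E)$ as a discriminant.

\begin{prop}\label{prop:disc}
Assume that $X_{\ol\eta}$ is integral. Consider all choices of the following data:
\begin{itemize}
\item a generically finite dominant morphism $Y'\to Y$ with $Y'$ smooth, and a prime divisor $E'\subset Y'$ with $\ord_{E'}|_{k(Y)}=d\cdot\ord_E$, where $d>0$;
\item a variety $X'$, smooth over $Y'$, with a $Y'$-morphism to $X\times_YY'$ which is birational on the generic fibers, and a prime divisor $P\subset X'$ lying over $E'$.
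\end{itemize}
Write the pullback of $K_{X/Y}+\Delta$ as $K_{X'/Y'}+\Delta'$. Then
$$\delta(E)=\sup\ \frac{\operatorname{coeff}_P\Delta'+\sigma_{\ord_P}(N)}d.$$
\end{prop}
\begin{proof}
Given such data, embed $k(Y')$ in $\K$ so that $v$ restricts to $\ord_{E'}/d$. A component over $P$ of the special fiber of $X'\times_{Y'}\Spec\K^\circ$ defines a divisorial valuation $w$ extending $\ord_P/d$. Relative \'etale coordinates $x$ at $P$ are adapted to $w$, so $-\ld(w)=w(dx)=\operatorname{coeff}_P\Delta'/d$.

Conversely, let $w$ be divisorial. Take adapted $x$ in the function field $F_1$ of $X_{\ol\eta}$, which is dense in $F$. The Gauss valuation of $\ol{k(Y)}(x)$ has divisible value group, and it is defectless by the stability theorem \cite{Kuh10}. So the residue degrees of its extensions to $F_1$ add up to $[F_1:\ol{k(Y)}(x)]$. The $x_i$ and these residue extensions are defined over a large finite extension $K'$ of $k(Y)$. By the fundamental inequality, $K'\cdot k(X)$ is then unramified over $K'(x)$ at $w$, with separable residue extension. Hence its valuation ring is essentially smooth over that of $K'$. Spreading out gives data which induce $w$.
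\end{proof}

\section{Main theorem}
We prove Theorem \ref{thm:A} in a stronger form, which also prescribes vanishing at finitely many other valuations.

\begin{thm}\label{thm:main}
With the notation as in \ref{notation}, let $\xi_0,\dots,\xi_r$ $(r\ge0)$ be valued points of $Y$, and let $Z_i$ be a good component of $X_{\xi_i}$. For $i\ge1$, assume that $\xi_i$ is dominant and that $X_{\xi_i}$ is irreducible. Let $c_0,\dots,c_r$ be real numbers with
$$c_0>\delta(Z_0)\quad\text{and}\quad c_i<\delta(Z_i)\quad(i\ge1).$$
Then for every rational $\vartheta>0$ there is a $G\in|L+\vartheta H|_\Q$ with
$$\xi_0(G)<c_0\quad\text{and}\quad\xi_i(G)>c_i\quad(i\ge1).$$
In particular, $\sigma_{\xi_0}(L)\le\delta(Z_0)$.
\end{thm}

\begin{proof}
Let $\K_i$ be the field of $\xi_i$. We denote all their valuations by $v$. There are six steps.

\begin{step}
We choose coordinates. Fix $l_0>0$ such that $l_0L$ and $l_0(K_X+\Delta)$ are Cartier. Trivialize $l_0L$ and $H$ on an open set containing the images of all the $\xi_i$. After replacing $A$ by a multiple, we find $h\in H^0(X,A)$ such that $U:=\{h\ne0\}$ is affine, is disjoint from $\Supp\Delta$, contains the image of the generic point of $Z_0$, and has an \'etale $Y$-morphism $x:U\to\mathbb A^n_Y$. Put $\omega:=dx$ and $T:=T_\omega$. Let $B_i$ be the coordinate ring of $Z_i\cap U_{\xi_i}$, with a fixed finite set of generators. It is free over $B_i^p$ with basis $(x^I)$.

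For a section $s$ of $mA+af^*L-lK_{X/Y}$ over $U$, let $\bar s\in B_i$ be the restriction of $s\,h^{-m}\omega^l$. The index $i$ will be clear from the context. There is a constant $C_0$ such that
\begin{equation}\label{eq:deg}
\deg\bar s\le C_0(m+l)\quad\text{for }s\in H^0\big(X,mA+af^*L-l(K_{X/Y}+\Delta)\big),
\end{equation}
whenever $m,l\ge0$ and $a,l\in l_0\Z$. Indeed, $h^j\omega^{l_0}$ extends to a section of $jA+l_0(K_{X/Y}+\Delta)$ for some $j$. So $\bar s\,h^{m+jl/l_0}$ belongs to the section ring of $A|_{Z_i}$, which is finitely generated.

Let $\Gamma\in|N+\e A|_\Q$ with $0<\e\le1$. For a sufficiently divisible $l=l_\Gamma$, there is a section $\gamma_\Gamma$ of $l(N+\e A)$ with divisor $l\Gamma$. Since $\gamma_\Gamma=\bar\gamma_\Gamma h^{l\e}\omega^{-l}$, every divisorial valuation $w$ of $\K_i(Z_i)$ satisfies
\begin{equation}\label{eq:Gamma}
w(\Gamma)-\ld(w)=\frac{w(\bar\gamma_\Gamma)}l+\e\,w(h)-\alpha_w(\omega).
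\end{equation}
Here $w(h)\ge0$ is the order of $h$ as a section of $A$.

For $i\ge1$, choose a divisorial valuation $w_i$ of $\K_i(Z_i)$ and a real number $c_i'$ with $c_i<c_i'<\sigma_{w_i}(N)-\ld(w_i)$. There is an $\e_0\in(0,1]$ such that
\begin{equation}\label{eq:wi}
w_i(\Gamma)-\ld(w_i)>c_i'\quad\text{for all }i\ge1,\ \e\le\e_0\text{ and }\Gamma\in|N+\e A|_\Q.
\end{equation}
Fix $\kappa>0$ with $\kappa\ge w_i(h)$ for all $i\ge1$.
\end{step}

\begin{step}
We define a collection of sections which is closed under trace maps. Let $X^\circ$ be the smooth locus of $X$. Let $Y^\infty$ be the perfection of $Y$, that is, the limit of the tower of its Frobenius morphisms, and put $X^\infty:=X^\circ\times_YY^\infty$. Each $\xi_i$ lifts uniquely to $Y^\infty$. For $a\in l_0\Z[1/p]$, the divisor $aL$ defines a line bundle on $Y^\infty$. For such $a\ge0$ and for integers $m\ge0$, put
$$\mathcal S(m,a):=H^0(X^\infty,mA+af^*L).$$
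Each $s\in\mathcal S(m,a)$ has restrictions $\bar s\in B_i$. For $q\gg0$ the power $s^q$ comes from a section on $X^\circ$, and hence from one on $X$ by normality.

The trace $\phi^{(e)}_{X^\circ/Y}$ of the relative Frobenius morphism \cite[\S2]{Eji19} is defined for any morphism of smooth varieties. After base change to $Y^\infty$, the relative Frobenius morphism is identified with the absolute one. So we obtain a $q^{-1}$-linear map
$$\phi^{(e)}:\O_{X^\infty}((1-q)K_{X/Y})\to\O_{X^\infty}.$$
Over $U$ it sends $\big(\sum_{0\le I<q}u_I^qx^I\big)\omega^{1-q}$ to $u_{(q-1,\dots,q-1)}$. Thus it induces $T^e$ on each $B_i$.

Call $s\in\mathcal S(m,a)$ with $m\ge1$ \emph{admissible} if
$$w_i(\bar s)\ge ac_i'-m\kappa\qquad(1\le i\le r).$$
We also call $1\in\mathcal S(0,0)$ admissible. Products of admissible sections are admissible, and so are all elements of $H^0(X,mA)$ with $m\ge1$.

A \emph{multiplier of type} $(q,j,b)$, where $j\ge1$ and $0\le b\in l_0\Z$, is a section $\gamma$ of $jA+bf^*L+(1-q)K_{X/Y}$ over $X^\circ$ such that
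$$w_i(\bar\gamma)\ge bc_i'-j\kappa+(q-1)\alpha_{w_i}(\omega)\qquad(1\le i\le r).$$
If $s\in\mathcal S(m,a)$ is admissible and $q\mid m+j$, then
\begin{equation}\label{eq:trace}
s':=\phi^{(e)}(\gamma s)\in\mathcal S\Big(\frac{m+j}q,\frac{a+b}q\Big),\qquad\bar s'=T^e(\bar\gamma\bar s),
\end{equation}
and $s'$ is admissible by Lemma \ref{lem:alpha} (2). We use two kinds of multipliers.
\begin{itemize}
\item[(a)] For $j\gg0$, the section $h^j\omega^{1-p}$ is a multiplier of type $(p,j,0)$, with $\bar\gamma=1$.
\item[(b)] Let $\e\le\e_0$, $\Gamma\in|N+\e A|_\Q$ and $l=l_\Gamma$. Since $\Delta\ge0$, we may view $\gamma_\Gamma$ as a section of $l(\e A+f^*L-K_{X/Y})$ over $X^\circ$. Choose $j_0\ge1$ such that $h^{j_0}\omega^{-\rho}$ is regular on $X^\circ$ for $0\le\rho<l$. Write $q-1=l\mu+\rho$ with $0\le\rho<l$, and put $\gamma:=\gamma_\Gamma^\mu h^{j_0}\omega^{-\rho}$. Then $\bar\gamma=\bar\gamma_\Gamma^\mu$. By \eqref{eq:Gamma} and \eqref{eq:wi}, $\gamma$ is a multiplier of type $(q,l\mu\e+j_0,l\mu)$ for $q\gg0$.
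\end{itemize}
\end{step}

\begin{step}
Let $y\in Y$ be the image of $\Spec\K_0$. The component $Z_0$ is defined over $\ol{k(y)}$. So we can fix a $\K_0$-point $z$ of $\Spec B_0$ whose image $z_X\in X$ is closed in the fiber $X_y$. In Steps 3--5 we prove the following.

\smallskip
\noindent$(*)$\quad\emph{For every $C>0$ there is an admissible $s\in\mathcal S(m,a)$ such that}
$$v(\bar s(z))<ac_0-Cm.$$

Suppose that $(*)$ fails for some $C$. Let $R\subseteq B_0[t]$ be the $\K_0$-span of the elements $\bar st^m$ with $s\in\mathcal S(m,a)$ admissible. It is a graded subring containing $t=\bar ht$. The ring $B_0$ is spanned by restrictions of functions on $U$, so $R[t^{-1}]=B_0[t,t^{-1}]$. For $g\in R$ put
$$\chi(g):=\sup\ \min_\nu\big(v(\lambda_\nu)+a_\nu c_0\big).$$
The supremum is over all expressions $g=\sum_\nu\lambda_\nu\bar s_\nu t^{m_\nu}$ with $\lambda_\nu\in\K_0$ and $s_\nu\in\mathcal S(m_\nu,a_\nu)$ admissible. The failure of $(*)$ gives
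$$\chi\Big(\sum_mu_mt^m\Big)\le\min_m\big(v(u_m(z))+Cm\big).$$
Hence $\chi(1)=0$ and $\chi(t^j)\le Cj$, and $\chi$ is an order function.

For a multiplier $\gamma$ of type $(q,j,b)$, define a $q^{-1}$-linear map $T_\gamma$ on $B_0[t,t^{-1}]$ by
$$T_\gamma(ut^m):=\begin{cases}T^e(\bar\gamma u)\,t^{(m+j)/q}&\text{if }q\mid m+j,\\0&\text{otherwise.}\end{cases}$$
By \eqref{eq:trace}, it preserves $R$, and $q\chi(T_\gamma g)\ge\chi(g)+bc_0$ for all $g\in R$.
\end{step}

\begin{step}
We replace $\chi$ by a valuation. Apply Lemma \ref{lem:max} to the triples $(T_\gamma,q,bc_0)$ for all multipliers $\gamma$. We get a stable semivaluation $w\ge\chi$ of $R$ with $w(t)\le C$. It extends $v$, since $w\ge v$ on $\K_0^\times$. It extends to $B_0[t,t^{-1}]$ and remains stable there. Stability at $ut^{-j}$ gives
\begin{equation}\label{eq:stable}
q\,w\big(T^e(\bar\gamma u)\big)\ge w(u)+bc_0-jC\qquad(u\in B_0).
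\end{equation}

Consider the prime ideal $\mathfrak p:=\{u\in B_0\mid w(u)=\infty\}$. The multiplier (a) shows that $T(\mathfrak p)\subseteq\mathfrak p$. If $u=\sum u_I^px^I$ lies in $\mathfrak p$, then so does each $u_I=T(x^{(p-1,\dots,p-1)-I}u)$. Therefore $\mathfrak p=\mathfrak p^2$, and so $\mathfrak p=0$. Thus $w$ defines a valuation of $\K_0(Z_0)$. By $q^{-1}$-linearity, \eqref{eq:stable} holds for all $u$ in this field. Lemma \ref{lem:alpha} (2) now gives
$$(q-1)\alpha_w(\omega)\le w(\bar\gamma)-bc_0+jC.$$
With the multiplier (a), this shows that $\alpha_w(\omega)<\infty$. With the multipliers (b) and $q\to\infty$, it shows that
\begin{equation}\label{eq:w}
\frac{w(\bar\gamma_\Gamma)}{l_\Gamma}-\alpha_w(\omega)\ge c_0-\e C\quad\text{for all }\e\le\e_0\text{ and }\Gamma\in|N+\e A|_\Q.
\end{equation}
\end{step}

\begin{step}
We pass to a divisorial valuation. Given $\e'>0$, take $w'$ as in Proposition \ref{prop:approx} (2) for $w$ and $B_0$. By \eqref{eq:deg} we have $\deg\bar\gamma_\Gamma\le2C_0l_\Gamma$. So \eqref{eq:Gamma} and \eqref{eq:w} give
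$$w'(\Gamma)-\ld(w')\ge c_0-\e C-(2+2C_0)\e'$$
for all $\e\le\e_0$ and all $\Gamma\in|N+\e A|_\Q$. Note that $w'$ depends on neither $\e$ nor $\Gamma$. Taking the infimum over $\Gamma$ and letting $\e\to0$, we obtain
$$\delta(Z_0)\ge\sigma_{w'}(N)-\ld(w')\ge c_0-(2+2C_0)\e'.$$
For small $\e'$ this contradicts $c_0>\delta(Z_0)$. This proves $(*)$.
\end{step}

\begin{step}
We descend to $Y$. Choose $n$ functions which cut out $z_X$ in $X_y$ locally. Let $W\subseteq X$ be the closure of an irreducible component of their zero set through $z_X$. The morphism $g:=f|_W$ is quasi-finite at $z_X$, and $\dim W\ge\dim Y$. So $g$ is surjective and generically finite. By Zariski's main theorem, $g^*g_*\O_W(-A)\to\O_W(-A)$ is surjective at $z_X$. Hence for some $d>0$ there is a section $\beta$ of $dg^*H-A|_W$ which does not vanish at $z_X$. Put $C_1:=v((h\beta)(z))<\infty$.

Take $C>C_1$, and take $s$ as in $(*)$; then $m\ge1$. Replacing $s$ by $s^q$ with $q\gg0$, we may assume that $a\in l_0\Z$ and $s\in H^0(X,mA+af^*L)$. Put $M:=aL+mdH$ and $\psi:=s|_W\,\beta^m\in H^0(W,g^*M)$. The point $z$ extends to a $\K_0^\circ$-point of $W$, so
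$$0\le v(\psi(z))<ac_0-(C-C_1)m.$$
In particular $a>0$, $c_0>0$ and $m/a<c_0/(C-C_1)$.

Since $g$ is proper and $Y$ is normal, the minimal equation of $\psi$ over $k(Y)$ has the form
$$\psi^\nu+\psi_1\psi^{\nu-1}+\dots+\psi_\nu=0,\qquad\psi_j\in H^0(Y,jM).$$
Evaluating at $z$, we find a $j$ with $\xi_0(\psi_j)\le j\,v(\psi(z))<jac_0$. Put
$$G_0:=\frac{\operatorname{div}(\psi_j)}{ja}\in\Big|L+\frac{md}aH\Big|_\Q.$$
Then $\xi_0(G_0)<c_0$.

Let $i\ge1$. The roots in $\K_i$ of the minimal equation are the values $\psi(z')$ at the finitely many $\K_i$-points $z'$ of $W$ over $\xi_i$. These points lie over the generic point of $W$, which belongs to $U$. Since $X_{\xi_i}$ is irreducible, they are points of $\Spec B_i$. By Proposition \ref{prop:approx} (1), \eqref{eq:deg} and admissibility,
$$v(\psi(z'))\ge v(\bar s(z'))\ge ac_i'-C_2m$$
for a constant $C_2$ which is independent of $s$ and $C$. Hence $\xi_i(G_0)\ge c_i'-C_2m/a$.

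For large $C$ we therefore have $\xi_i(G_0)>c_i$ for all $i\ge1$, and $md/a<\vartheta$. We obtain $G$ by adding to $G_0$ a member of $|(\vartheta-md/a)H|_\Q$ which avoids the image of $\xi_0$.
\end{step}
\end{proof}

We now deduce Theorem \ref{thm:C}. Its form follows Demailly's approximation theorem \cite{Dem92}, with test ideals in place of multiplier ideals.

\begin{thm}\label{thm:exact}
With the notation as in \ref{notation}, assume that $Y$ is projective and $H$ is free. Assume that $X_{\ol\eta}$ is integral and log canonical with respect to $N$. Then $\delta(E)<\infty$ for every prime divisor $E$ over $Y$. For $m>0$ with $mL$ integral, let $V_m$ be the space of sections $s$ of $mL+K_Y+(\dim Y+1)H$ such that
$$\ord_E(s)\ge m\delta(E)-\ld_Y(E)\quad\text{for all }E.$$
Then $\ord_E(V_m)\le m\delta(E)$ for all $E$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:lc}, Theorem \ref{thm:main} applies with $\xi_0=\xi_\eta$, $c_0=1$ and $\xi_1=\xi_E$. It shows that $\delta(E)$ is at most the supremum of $\ord_E$ on $|L+H|_\Q$. This supremum is finite, as one sees by taking degrees on a projective model containing $E$.

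Since $Y$ is projective, $V_m$ is already cut out by the conditions at finitely many divisors $E_1,\dots,E_r$. Fix $E$ and $\e>0$. Theorem \ref{thm:main} gives a $G\in|L+\frac1{2m}H|_\Q$ with
$$\ord_EG<\delta(E)+\e\quad\text{and}\quad\ord_{E_i}G>\delta(E_i)-\e\quad(1\le i\le r).$$
Let $\tau$ be the test ideal of $mG$. If locally $mG=\lambda\operatorname{div}(g)$, then for $q\gg0$ the ideal $\tau$ is the image of $(g^{\lceil\lambda q\rceil})$ under the trace $T^e$ of the Frobenius morphism of $Y$. In particular $g^{\lceil\lambda q\rceil}\in\tau^{[q]}$. For a prime divisor $P$ over $Y$, the Cartier operator preserves forms with a logarithmic pole along $P$, which gives $q\ord_P(T^eu)\ge\ord_P(u)-(q-1)\ld_Y(P)$ (cf. \cite[Proposition 1.1]{Can17}). Letting $q\to\infty$, we get
$$m\ord_PG-\ld_Y(P)\le\ord_P\tau\le m\ord_PG.$$
The orders of $\tau$ are integers. So if $\e$ was chosen small enough, then
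$$\ord_E\tau\le m\delta(E)\quad\text{and}\quad\ord_{E_i}\tau\ge m\delta(E_i)-\ld_Y(E_i).$$

By \cite[Theorem 4.1]{Mus13}, the sheaf $\tau\otimes\O_Y(K_Y+M+(\dim Y)H)$ is globally generated for every divisor $M$ such that $M-mG$ is ample. Take $M=mL+H$. The global sections of this sheaf belong to $V_m$, and one of them has order $\ord_E\tau$ along $E$.
\end{proof}

Next we apply the main theorem to the points of $Y$.

\begin{cor}\label{cor:wp}
With the notation as in \ref{notation}, let $S$ be the set of points $y\in Y$ such that $X_{\ol y}$ has a good component $Z$ with $(Z^\nu,\Delta_Z)$ log canonical.
\begin{itemize}
\item[$(1)$] If some good component of $X_{\ol y}$ is log canonical with respect to $N$, then $y\notin\B_-(L)$.
\item[$(2)$] $S\cap\B_-(L)\subseteq f(\B_-(N))$ and $S\cap\B_+(L)\subseteq f(\B_+(N))$.
\item[$(3)$] Let $Y$ be projective. If $N$ is nef, then $L$ is weakly positive over $S$. If $N$ is ample, then $L$ is big over an open subset containing $S$.
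\end{itemize}
\end{cor}
\begin{proof}
(1) Theorem \ref{thm:main} and Lemma \ref{lem:lc} give $\sigma_{\xi_y}(L)=0$.

(2) If $y\in S$ and $y\notin f(\B_-(N))$, then $\sigma_{\ord_P}(N)=0$ for every $P$ over $Z$. So (1) applies. Suppose that $y\in S$ and $y\notin f(\B_+(N))$. Then $y\notin f(\B_-(N-\e f^*H))$ for small $\e>0$. The first inclusion for $D+\e H$ shows that $y\notin\B_-(L-\e H)$, and this set contains $\B_+(L)$.

(3) This follows from (2), since $\B_+(L)$ is closed.
\end{proof}

\begin{rem}\label{rem:ejiri}
(1) Let $y$ satisfy the hypotheses of \cite[Theorem 1.1]{Eji19}. Then $f$ is flat along $X_y$ and $X_{\ol y}$ is reduced, so all its components are good. The normalization of an $F$-pure pair is log canonical \cite{HW02,MS12}, so $y\in S$. These hypotheses are open conditions on $y$ \cite[proof of Theorem 4.5, Step 1]{Eji19}. Thus Corollary \ref{cor:wp} recovers that theorem, including the open neighborhood. For a general point of $S$ and nef $N$, we do not claim weak positivity over a neighborhood.

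(2) Since $Y$ need only be quasi-projective in Theorem \ref{thm:main}, the theorem and Corollary \ref{cor:wp} (1), (2) apply to a normal base after restriction to its smooth locus.
\end{rem}

\section{Examples}
The first example shows that the bound is sharp at a non-reduced fiber.

\begin{eg}\label{eg:toric}
The vectors $(1,0),(1,1),(1,2),(0,1),(-1,0),(0,-1)$ define a smooth toric surface. Its invariant curves have self-intersection at least $-2$, so its anti-canonical divisor is nef. Place this fan in $\R^2\times\{0\}$, and join it with each of the rays through $(0,0,-1)$ and $(2,4,1)$. We get a smooth projective toric threefold $X$, which is a bundle over $\mathbb P^1$ with this surface as fiber. The degrees of $-K_X$ on the six invariant sections are $0,0,0,0,8,4$. So $-K_X$ is nef.

Forgetting the first coordinate gives a flat morphism $f:X\to Y:=\mathbb F_4$ with generic fiber $\mathbb P^1$. Put $\Delta=D=0$. The ray through $(1,0)$ corresponds to the curve $E\subset Y$ with $E^2=-4$. Since $-K_Y\cdot E=-2$, we have $\sigma_{\xi_E}(-K_Y)\ge\frac12$.

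Let $x$ be the first torus coordinate, and let $\partial X$ and $\partial Y$ be the toric boundaries. As a section of $K_{X/Y}$, the form $d\log x$ has divisor $f^*\partial Y-\partial X$. The positive part of this divisor is the prime divisor of the ray $(1,2,0)$, which has multiplicity $2$ in $f^*E$. By \eqref{eq:dlog}, $\delta(E)\le\frac12$. Hence
$$\sigma_{\xi_E}(-K_Y)=\delta(E)=\tfrac12.$$
\end{eg}

The second example shows that the condition on $N$ in Corollary \ref{cor:wp} (1) is sharp, and that it can hold when $\B_-(N)$ dominates $Y$.

\begin{eg}
Let $f:\mathbb F_1\to\mathbb P^1$ be the ruling, with negative section $C$. Let $\Delta=0$, and let $\ell:=\deg L$ satisfy $-1<\ell<1$. The negative part of the Zariski decomposition of $N=f^*L-K_{X/Y}$ is $(1-\ell)C$. So the geometric generic fiber is log canonical with respect to $N$ if and only if $\ell\ge0$. This is exactly the range in which $L$ is pseudo-effective.
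\end{eg}

\section{A question}
Theorem \ref{thm:exact} realizes $\delta$ only in the limit, and it needs a fixed ample twist. We have not shown that $\ol L-\sum_E\delta(E)E$ descends to a single birational model. The b-semi-ampleness conjecture of Prokhorov and Shokurov \cite{PS09} suggests the following.

\begin{ques}
In the situation of Theorem \ref{thm:exact}, suppose that $N$ is semi-ample. Are there an $m>0$ and a linear system $V\subseteq|mL|$ such that $\ord_E(V)=m\delta(E)$ for every prime divisor $E$ over $Y$?
\end{ques}

\end{document}
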